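# Chaos in Branched Nonlinear Chimney Models: An Exact Threshold for the Effect of Directionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear chimney model of a swaying tree, with any number $N$ of elements and any branching, under a horizontal wind load $d+f\cos\omega t$. Simulations of a single element have indicated that a large mean load $d$ suppresses chaos. We prove that, in the limit of strong wind and for motions of bounded angular range, the suppression occurs exactly at $d_c=f\sqrt{1+\omega^2/4b^2}$, where $b$ is the damping. This value is the same for every tree. Below it the topological entropy exceeds any given bound, and above it all such motions become periodic. We extend the criterion to arbitrary analytic waveforms. We also show that the smallest gust amplitude producing chaos at some frequency is of exact order $\sqrt d$.

## 1. Introduction

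A tree in a storm is a damped mechanical system with many joints, and it is natural to ask when a regular wind can make it move irregularly. Kerzenmacher and Gardiner [1998] represented the stem by a linear chain of hinged segments, called the chimney model. Miller [2005] introduced nonlinear stiffness into the study of plant resonance, and Theckes et al. [2011] examined a simple branched structure.

Kashyap and Kolwankar [2017] gave the chimney model cubic springs and the full gravitational torque. They computed positive Lyapunov exponents for one and two elements. For one element they also observed that chaos tends to disappear as the mean wind grows, and that stronger gusts delay its disappearance. They later reported hyperchaos for two elements [Kashyap & Kolwankar, 2020]. These findings are numerical. We know of no formula for the boundary of chaos in this model, and of no result on chaos for longer or branched chains.

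On the mathematical side, slowly modulated equations with one degree of freedom are known to have complicated solutions [Palmer, 1986; Ai et al., 2006]. In scalar bistable equations, stable transition layers form near local minima of a spatial weight [Nakashima, 2000]. The work closest to ours is that of Bolotin and MacKay [1997], continued by Chen [2003]. It constructs multibump orbits of slowly varying Lagrangian systems on a torus.

We borrow several ideas. The use of constrained minimizers comes from Kohn and Sternberg [1989] and Mather [1993], and the exponentially weighted Lagrangian from Bateman [1931]. We also use the hole-filling argument of Widman [1971] and the energy function of the Sonin–Pólya theorem [Szegő, 1975].

The new result is a criterion for chaos together with its converse, at fixed positive damping and for any number of degrees of freedom. It requires no transversality or genericity hypothesis. For a strong wind that does not reverse, it says that chaos occurs when the load at some moment decays at a relative rate greater than $2b$.

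Section 2 sets up the model. Section 3 states the results, constructs the chaotic motions, proves suppression and applies both to sinusoidal gusts. Section 4 discusses the scope of the results.

## 2. The Model

### 2.1. General formulation

Consider $N$ rigid segments in a vertical plane. Segment $n$ has length $\ell_n>0$, carries a mass $m_n>0$ at its center, and makes an angle $\theta_n\in\mathbb R$ with the vertical. The first segment is hinged to the ground. Every other segment $n$ is hinged to the tip of a parent $n^-$, and a parent may have several children. Write $i\prec n$ if $i$ is an ancestor of $n$. The centers have coordinates

$$x_n=\sum_{i\prec n}\ell_i\sin\theta_i+\frac{\ell_n}{2}\sin\theta_n,\qquad y_n=\sum_{i\prec n}\ell_i\cos\theta_i+\frac{\ell_n}{2}\cos\theta_n .$$

The kinetic and potential energies are

$$T=\frac12\sum_n m_n(\dot x_n^2+\dot y_n^2)=\frac12\,\dot\theta\cdot A(\theta)\dot\theta,\qquad V=\sum_n\Big(m_ngy_n+\frac{k_n}{2}\phi_n^2+\frac{k_n\alpha_n}{4}\phi_n^4\Big).$$

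Here $k_n,\alpha_n\ge0$, and $\phi_n=\theta_n-\theta_{n^-}-\phi_n^0$ is the bending from a rest angle $\phi_n^0$, with $\theta_{1^-}=0$. If all centers are at rest, induction from the ground gives $\dot\theta=0$. So the periodic matrix $A$ is uniformly positive definite.

We take the drag on each center to be proportional to its mass, so that Rayleigh's dissipation function is $bT$ with $b>0$. The wind applies a horizontal force $a_nW(t)$ to center $n$, where $a_n>0$. The generalized force is $W\nabla X$, with

$$X=\sum_n a_nx_n=\sum_j\beta_j\sin\theta_j,\qquad \beta_j=\ell_j\Big(\frac{a_j}{2}+\sum_{n\succ j}a_n\Big)>0 .$$

If $\Gamma$ denotes the Christoffel symbols of $A$, the equation of motion is

$$\ddot\theta+\Gamma(\theta)[\dot\theta,\dot\theta]+b\dot\theta=A^{-1}(W\nabla X-\nabla V).\tag{1}$$

This is the Euler–Lagrange equation of $e^{bt}(T-V+WX)$. The energy balance

$$\frac{d}{dt}(T+V)=-2bT+W\,\nabla X\cdot\dot\theta\tag{2}$$

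shows that solutions exist for all time.

### 2.2. Special cases of one and two elements

For $N=1$ with $\ell_1=m_1=a_1=1$, $\phi_1^0=0$ and $W=d+f\cos\omega t$, Eq. (1) becomes

$$\ddot\theta+b\dot\theta-2g\sin\theta+4k\theta(1+\alpha\theta^2)=2(d+f\cos\omega t)\cos\theta .$$

This is the directional equation of Kashyap and Kolwankar [2017]. For two segments of unit mass we recover their two-element Lagrangian and dissipation function.

### 2.3. Chaotic and regular motion

Let $W$ have period $P$. We call the set $\max_j|\theta_j|\le\Theta$ *the box $\Theta$*. Let $\mathcal K_\Theta$ consist of the initial data of those motions that stay in the box, with bounded velocity, for all $t\in\mathbb R$.

Inside the box, (2) gives $\frac{d}{dt}(T+V)\le-b(T+V)+\text{const}$. So these motions share a velocity bound, and $\mathcal K_\Theta$ is a compact invariant set of the period map. We denote the topological entropy of that map on $\mathcal K_\Theta$ by $h_\Theta$.

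We say that there is *chaos* if $h_\Theta>0$. By the variational principle [Walters, 1982] and Ruelle's inequality [Ruelle, 1978], there is then an ergodic invariant measure with a positive largest Lyapunov exponent.

We call the tree *regular in the box* if every motion that stays in the box for $t\ge0$ converges to one of finitely many $P$-periodic motions. All recurrent points of $\mathcal K_\Theta$ are then fixed, so $h_\Theta=0$. Regularity excludes both attracting and transient chaos in the box.

## 3. Results

Fix a tree as in Sec. 2.1 and a damping $b>0$.

**Theorem 1.** *Let $W=\lambda w(t)$, where $w$ is real-analytic and periodic.*

*(a) If $\dot w+2bw$ takes both signs, then for every integer $K\ge2$ there is a $\Theta$ such that $h_\Theta\ge N\log K$ for all sufficiently large $\lambda$.*

*(b) If $\dot w+2bw$ never vanishes, then for every $\Theta$ the tree is regular in the box $\Theta$ for all sufficiently large $\lambda$.*

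**Theorem 2.** *Let $W=d+f\cos\omega t$ with $d\ge0$ and $f,\omega>0$, and put*

$$d_c=f\sqrt{1+\frac{\omega^2}{4b^2}} .$$

*(a) Fix $\omega$ and the ratio $d/f$, with $d<d_c$. For every $K\geq2$ there is a $\Theta$ such that $h_\Theta\ge N\log K$ for all sufficiently large $f$.*

*(b) For every $\Theta$ and $\delta>0$ there is a $d_0$, independent of $f$ and $\omega$, such that the tree is regular in the box $\Theta$ whenever $d\ge\max\{d_0,(1+\delta)d_c\}$.*

*(c) Let $f_*(d)$ be the infimum of the amplitudes $f$ for which $h_\Theta>0$ at some frequency. For every sufficiently large $\Theta$ there are $c,C>0$ such that $c\sqrt d\le f_*(d)\le C\sqrt d$ for all large $d$.*

Throughout, $\epsilon=\lambda^{-1/2}$, and $c,C$ denote positive constants independent of $\epsilon$. The reflection $\theta\to-\theta$ replaces the tree by its mirror image and $w$ by $-w$. We may therefore assume $w>0$ whenever $w$ has no zero.

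### 3.1. Existence of chaos

#### 3.1.1. The cost of a turn

For $\sigma=\pm1$ put

$$U_\sigma(\theta)=\sum_j\beta_j(1+\sigma\sin\theta_j),\qquad S_\sigma=-\sigma\frac\pi2(1,\dots,1)+2\pi\mathbb Z^N .$$

The function $U_\sigma$ is comparable to $\operatorname{dist}(\theta,S_\sigma)^2$. At a point of $S_\sigma$, every segment points into a wind of sign $\sigma$.

The *bare action* of a curve $\gamma(u)$ is $\mathcal E=\int(T(\gamma,\gamma')+U_\sigma(\gamma))\,du$. Let $D(\psi,\chi)$ be its infimum over all curves from $\psi$ to $\chi$, of any duration. Then $D$ is symmetric and satisfies the triangle inequality. For $s\in S_\sigma$,

$$c\min\{1,|\psi-s|^2\}\le D(\psi,s)\le C|\psi-s|^2,\qquad |\psi-\chi|\le C\,(1+D(\psi,\chi)).\tag{3}$$

The upper bound on $D$ comes from a straight segment run in unit time. The other two bounds follow by integrating $T+U_\sigma\ge c|\gamma_j'|\sqrt{1+\sigma\sin\gamma_j}$ for each $j$.

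By (3) and periodicity, the minimum $D_*$ of $D$ over pairs of distinct points of $S_+$ is positive and attained. Fix a minimizing pair $s,s'$.

**Lemma 1.** *For small $\nu>0$ there is a curve from $s$ to $s'$ that is constant for $|u|\ge C\log(1/\nu)$ and has bare action at most $D_*+C\nu$. Its bare action outside $[-u,u]$ is at most $Ce^{-cu}$ for every $u\geq0$. The constants do not depend on $\nu$.*

*Proof.* Take a curve $\gamma$ from $s$ to $s'$ of action $E\le D_*+\nu$ and extend it by constants. Let $R(u)$ be its action after time $u$, and shift time so that $R(0)=E/2$.

Let $u\ge0$ and $p\in S_+$. If $p\ne s'$, then
$$D(\gamma(u),p)\ge D_*-R(u)\ge R(u)-\nu.$$
If $p=s'$, then
$$D(\gamma(u),p)\ge D_*-(E-R(u))\ge R(u)-\nu.$$
Hence, by (3), $-R'\ge U_+(\gamma)\ge c(R-\nu)$, and so $R(u)\le\nu+Ce^{-cu}$.

At $u_0=c^{-1}\log(1/\nu)$ we have $|\gamma(u_0)-s'|^2\le C\nu$. Replace the rest of the curve by a straight segment to $s'$ run in unit time, at a cost of at most $C\nu$. Treat $u<0$ in the same way. Since $\nu\le Ce^{-cu}$ for $0\le u\le u_0+1$, the stated bounds follow. ∎

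#### 3.1.2. Windows and trial curves

Multiply the Lagrangian by $\epsilon$ and add a function of time. The action becomes $\mathcal B-\epsilon\int e^{bt}V\,dt$, where

$$\mathcal B=\int e^{bt}\big(\epsilon T+\epsilon^{-1}|w|\,U_{\operatorname{sgn}w}\big)\,dt\ \ge0 .$$

Where $w\ne0$, the change of time $du=\epsilon^{-1}|w|^{1/2}dt$ gives

$$\mathcal B=\int\rho\,d\mathcal E,\qquad \rho(t)=e^{bt}|w(t)|^{1/2}.\tag{4}$$

A quick turn at time $t$ thus costs $\rho(t)$ times its bare action. We shall place turns near local minima of $\rho$.

To do so we choose a periodic family of disjoint closed time intervals $I_n$, $n\in\mathbb Z$, called *windows*. There are three cases.

* **Case A.** The function $w$ is as in Theorem 1(a) and is positive. The derivative of $\rho^2$ is $e^{2bt}(\dot w+2bw)$, so $\rho$ has a local minimum, which is strict by analyticity. The windows are a small fixed interval around it and its translates by multiples of $P$.

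* **Case B.** The function $w$ is as in Theorem 1(a) and has zeros. These are isolated and of finite order. The windows are small fixed intervals around all the zeros.

* **Case C.** This case serves for Theorem 2(c). Let $w=1+\mu\cos\omega t$, where $\mu=F\epsilon\le\frac12$, $\omega=8b/\mu$, and $F$ is a large constant. Choose a multiple $P'$ of $P=2\pi/\omega$ in $[1/b,2/b]$, and put $I_n=[nP',nP'+P]$. In this case the constants $c,C$ will not depend on $F$.

Let $J_n$ be the closed interval between $I_n$ and $I_{n+1}$, and let $t_n$ be its midpoint. Put $Y_n=[t_{n-1},t_n]$. Let $\rho_n=\rho(\tau_n)$ be the minimum of $\rho$ on $I_n$.

A shift of time by a period multiplies the action by a constant. When estimating near $I_n$ we therefore shift $I_n$ to a bounded distance from $t=0$. With this convention the following hold.

* We have $c\le|J_n|\le C$ and $|I_n|\le C$.
* On $J_{n-1}\cup J_n$ we have $c\le|w|\le C$, $c\le\rho\le C$ and $|\dot\rho|\le C$. In Cases A and C the same holds on $I_n$.
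* At both ends of $I_n$ we have $\rho\ge\rho_n+\eta$. Here $\eta>0$ is fixed in Cases A and B, and $\eta=cF\epsilon$ in Case C.

The last statement in Case C follows from $\rho(P)>\rho(0)$ and
$$\log\frac{\rho(0)}{\rho(P/2)}=\frac12\log\frac{1+\mu}{1-\mu}-\frac{\pi\mu}{8}\ge\frac\mu2 .$$

An *itinerary* is a sequence of points $s_n\in S_{\sigma_n}$, where $\sigma_n$ is the sign of $w$ on $J_n$. In Cases A and B we choose each $s_n$ freely among the $K^N$ points $-\sigma_n\frac\pi2(1,\dots,1)+2\pi\{0,\dots,K-1\}^N$. In Case C we choose it freely from $\{s,s'\}$. Put $D_n=D(s_{n-1},s_n)$ in Cases A and C. In Case B we have $\rho_n=0$, and we put $D_n=0$.

**Lemma 2.** *For small $\epsilon$ (and large $F$ in Case C) there is a curve on $Y_n$ with the following properties. It equals $s_{n-1}$ and $s_n$ within time $\epsilon$ of the respective ends. It stays within distance $1$ of these points on $J_{n-1}$ and $J_n$, respectively. It satisfies*
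$$\mathcal B\le\rho_nD_n+\Delta,$$
*where $\Delta\to0$ as $\epsilon\to0$, uniformly over itineraries. In Case C, $\Delta\le C\epsilon$.*

*Proof.* *Case A.* Take a curve of bare action at most $D_n+\nu$, and run it in the time $u$ starting at $\tau_n$. For fixed $\nu$ this takes a time $O(\epsilon)$, so it is completed inside $I_n$. By (4), $\Delta\le C\nu+o(1)$. There are only finitely many pairs of endpoints, and $\nu$ is arbitrary.

*Case B.* Let $\tau_n$ be a zero of order $m$, and put $r=\epsilon^{2/(m+2)}$. Move linearly from $s_{n-1}$ to $s_n$ during $|t-\tau_n|\le r$, and stay at rest otherwise. The cost is at most
$$C(\epsilon/r+r^{m+1}/\epsilon)\le C\epsilon/r,\tag{5}$$
which tends to zero.

*Case C.* If $s_{n-1}=s_n$, use the constant curve. Otherwise use Lemma 1 with $\nu=\epsilon$, reversing the curve if necessary, and let $u=0$ correspond to $\tau_n$. Since $\rho\le\rho_n+C\epsilon|u|$ and $\int|u|\,d\mathcal E\le C$, we get $\Delta\le C\epsilon$.

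The curve is constant outside a time interval of length $O(\epsilon\log(1/\epsilon))$. The ends of $I_n$ lie at distance at least $c\eta$ from $\tau_n$, that is, at $|u|\ge cF$. Beyond them the remaining bare action is at most $Ce^{-cF}$. By (3), the curve is there within distance $1$ of its endpoints when $F$ is large. ∎

#### 3.1.3. Motions with a prescribed itinerary

**Proposition 1.** *In each case there is a $\Theta$ with the following property. For small $\epsilon$ (after fixing a large $F$ in Case C), every itinerary is realized by a motion in $\mathcal K_\Theta$ that satisfies $|\theta(t)-s_n|\le1$ on $J_n$ for all $n\in\mathbb Z$.*

*Proof.* Replace $V$ by a smooth bounded function $\tilde V$ that agrees with it on the box $\Theta+1$. The value of $\Theta$ will come from Step 3, through bounds that do not depend on $\tilde V$.

Fix $n_0$. On the time interval spanned by $J_{-n_0},\dots,J_{n_0}$, minimize $\mathcal B-\epsilon\int e^{bt}\tilde V\,dt$ over $H^1$ curves subject to
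$$|\theta-s_n|\le1\quad\text{on }J_n,\qquad |n|\le n_0 .$$
A minimizer $\theta$ exists by coercivity and weak lower semicontinuity. It also minimizes on every subinterval, given its values at the ends. In such comparisons the term with $\tilde V$ contributes at most $C\epsilon$.

*Step 1: Decay between windows.* Write $J_n=[a,a']$ and $\xi=\theta-s_n$. On subintervals of $J_n$, both $\mathcal B$ and $\mathcal E$ are comparable to $\int(\epsilon|\dot\xi|^2+\epsilon^{-1}|\xi|^2)\,dt$. On any subinterval of length at least $\epsilon$ we have the Sobolev inequality
$$\sup|\xi|^2\le C\int(\epsilon|\dot\xi|^2+\epsilon^{-1}|\xi|^2)\,dt.\tag{6}$$

Let $G(x)$ be the value of $\mathcal B$ on $[a+x,a'-x]$. For $0\le x\le|J_n|/2-\epsilon$, compare $\theta$ on this interval with the curve that moves linearly to $s_n$ in time $\epsilon$, waits, and leaves linearly in time $\epsilon$. This curve satisfies the constraint because balls are convex. Hence, for almost every such $x$,
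$$G(x)\le C\big(|\xi(a+x)|^2+|\xi(a'-x)|^2\big)+C\epsilon\le-C\epsilon\,G'(x)+C\epsilon .$$

The first inequality also gives $G(0)\le C$. Therefore $G(x)\le Ce^{-cx/\epsilon}+C\epsilon$, and by monotonicity this extends to $x\le|J_n|/2$. Now apply (6) to the middle half of $J_n$, and integrate $G$ over $x$. We obtain
$$|\theta(t_n)-s_n|^2\le C\epsilon,\qquad\int_{J_n}\operatorname{dist}(t,\partial J_n)\,d\mathcal E\le C\epsilon.\tag{7}$$

*Step 2: The constraints are inactive.* Let $-n_0<n\le n_0$. Join the curve of Lemma 2 linearly, over time $\epsilon$, to $\theta(t_{n-1})$ and $\theta(t_n)$. By (7) and minimality,
$$\mathcal B(Y_n)\le\rho_nD_n+\Delta+C\epsilon.\tag{8}$$

Put $O_n=Y_n\setminus I_n$. On this set $\rho(t)\ge\rho_n+\eta-C\operatorname{dist}(t,I_n)$. So (4) and (7) give
$$\mathcal B(O_n)\ge(\rho_n+\eta)\,\mathcal E(O_n)-C\epsilon .$$

In Cases A and C we also have $\mathcal B(I_n)\ge\rho_n\mathcal E(I_n)$, and hence
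$$\mathcal B(Y_n)\ge\rho_n\mathcal E(Y_n)+\eta\,\mathcal E(O_n)-C\epsilon.\tag{9}$$
Moreover $\mathcal E(Y_n)\ge D_n-C\epsilon$, by (3), (7) and the triangle inequality. In Case B we use only $\mathcal B(I_n)\ge0$ and $\rho_n=0$. In every case, comparison with (8) yields
$$\mathcal E(O_n)\le\frac{\Delta+C\epsilon}{\eta}.$$

The right side tends to zero in Cases A and B. It is at most $C/F$ in Case C. By (6), we can therefore make $|\theta-s_n|\le\frac12$ on every $J_n\cap[t_{-n_0},t_{n_0}]$. No constraint is active there, so $\theta$ solves (1), with $\tilde V$ in place of $V$, on $(t_{-n_0},t_{n_0})$.

*Step 3: The curve stays in a fixed box.* In Cases A and C, (8) and (9) give $\mathcal E(Y_n)\le D_n+1$ for small $\epsilon$. Then (3) bounds $\theta$ on $Y_n$.

In Case B, (5) and (8) give $\mathcal B(Y_n)\le C_0\epsilon/r$. Here and below $C_0$ does not depend on $\tilde V$, because the term $C\epsilon$ is negligible against $\epsilon/r$. On $|t-\tau_n|\le r$, the Cauchy–Schwarz inequality gives $\int|\dot\theta|\,dt\le C_0$. On the two remaining parts of $Y_n$ we have $\rho\ge r^{m/2}/C_0=\epsilon/(C_0r)$. So each has bare action at most $C_0$, and (3) again bounds $\theta$.

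These bounds are independent of $\epsilon$, $F$, $\tilde V$, $n_0$ and the itinerary. Choose $\Theta$ larger than all of them. Then $\theta$ solves the unmodified equation (1).

*Step 4: Infinite itineraries.* Keep $\epsilon$ fixed. By (8), $\int_{Y_n}|\dot\theta|^2dt\le C/\epsilon$, and (2) then bounds $\dot\theta$ uniformly in $n$ and $n_0$. As $n_0\to\infty$, a subsequence converges on compact time intervals to the required motion. ∎

*Proof of Theorem 1(a).* Each period contains at least one interval $J_n$, in which any of $K^N$ points can be prescribed. Motions with different prescriptions are at distance at least $2\pi-2$ during that interval. We thus obtain $K^{Nn}$ uniformly separated orbits over $n$ periods, so $h_\Theta\ge N\log K$. ∎

The same count in Case C gives $h_\Theta\ge(P/P')\log2>0$.

### 3.2. Suppression of chaos

The next statement allows an additional gust $q$ of arbitrary frequency.

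**Proposition 2.** *Given $\Theta$ and $M$, there are $q_0,\epsilon_0>0$ with the following property. Let $\epsilon\le\epsilon_0$ and $W=\epsilon^{-2}w+q$, where $w$ and $q$ are smooth, have a common period $P$, and satisfy*
$$\frac1M\le w\le M,\qquad\frac1M\le2b+\frac{\dot w}{w}\le M,\qquad|q|\le\frac{q_0}{\epsilon}.$$
*Then the tree is regular in the box $\Theta$.*

*Proof.* Consider a motion that stays in the box for $t\ge0$. Put $v=\epsilon\dot\theta$ and $z=(v,\nabla X(\theta))$. The critical points of $X$ form the set $(\frac\pi2+\pi\mathbb Z)^N$, and $|\nabla X|$ is comparable to the distance from this set.

*Step 1: A Lyapunov function.* Choose a smooth function $V_1$ that equals the constant $V(p)$ near each critical point $p$, and put $V_2=V-V_1$. In the box, $|V_2|+|\nabla V_1|\le C|\nabla X|$. For a small constant $\kappa>0$ define
$$H=\frac{\epsilon^2(T+V_2)}{w}-X-\kappa\,\epsilon^2\nabla X\cdot\dot\theta .$$

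By (2), the derivative of the first two terms is
$$-\Big(2b+\frac{\dot w}{w}\Big)\frac{\epsilon^2T}{w}+\frac\epsilon w(q\nabla X-\nabla V_1)\cdot v-\frac{\epsilon^2\dot w}{w^2}V_2\ \le\ -c|v|^2+C(q_0+\epsilon)|z|^2+C\epsilon^2|z| .$$
By (1),
$$\frac{d}{dt}\big(\epsilon^2\nabla X\cdot\dot\theta\big)\ge c|\nabla X|^2-C|v|^2-C\epsilon|z|^2-C\epsilon^2|z| .$$

Choose first $\kappa$, and then $q_0$ and $\epsilon_0$, small. We get $\dot H\le-c|z|^2+C\epsilon^2|z|$. Hence there is a constant $C_1$ such that
$$\dot H\le-c|z|^2\quad\text{whenever }|z|\ge C_1\epsilon^2.\tag{10}$$
Call the set $|z|\le C_1\epsilon^2$ the *core*. In the part of the core near a critical point $p$,
$$H=-X(p)+O(\epsilon^4).\tag{11}$$

*Step 2: The motion settles near one critical point.* The function $H$ is bounded below, so by (10) the motion visits the core at arbitrarily late times. The function $X$ has finitely many critical values. For small $\epsilon$, (10) and (11) show that $-X(p)$ cannot increase from one visit to a later one. It is therefore eventually constant.

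Each subsequent excursion from the core then satisfies $\int|z|^2dt\le C\epsilon^4$. While $C_1\epsilon^2\le|z|\le1$, Eq. (1) gives $|\dot z|\le C|z|/\epsilon$. Integrating the derivative of $|z|^2$ gives $|z|^2\le C\epsilon^3$ throughout the excursion. By continuity there is a single critical point $p$ such that
$$|\theta-p|+|v|\le C\epsilon^{3/2}\quad\text{for all large }t.\tag{12}$$

*Step 3: Motions near the same point approach each other.* Let $\xi$ be the difference of two solutions satisfying (12). Put $\zeta=(\xi,\epsilon\dot\xi)$ and $A_0=A(p)$. Let $B$ be the Hessian of $X$ at $p$, which is invertible. The mean value theorem applied to (1) gives
$$\epsilon^2(\ddot\xi+b\dot\xi)=wA_0^{-1}B\xi+\epsilon\mathcal R,\qquad|\mathcal R|\le C(\epsilon^{1/2}+q_0)|\zeta| .$$

For a small constant $\kappa'>0$ put
$$Q=\frac{\epsilon^2}{2w}\,\dot\xi\cdot A_0\dot\xi-\frac12\,\xi\cdot B\xi-\kappa'\epsilon^2B\xi\cdot\dot\xi .$$
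Differentiation gives
$$\dot Q=-\Big(2b+\frac{\dot w}{w}\Big)\frac{\epsilon^2\dot\xi\cdot A_0\dot\xi}{2w}-\kappa'\big(wB\xi\cdot A_0^{-1}B\xi+\epsilon^2B\dot\xi\cdot\dot\xi\big)+O\big((\epsilon^{1/2}+q_0)|\zeta|^2\big).$$

After decreasing $q_0$ and $\epsilon_0$ if necessary, we have $\dot Q\le-c|\zeta|^2\le-c'|Q|$ for some $c'>0$. If $Q$ were ever negative, $|Q|$ would grow exponentially, contrary to (12). So $Q$ is nonnegative and decays exponentially, and so does $\int_t^\infty|\zeta|^2dt\le CQ(t)$. Since $|\dot\zeta|\le C|\zeta|/\epsilon$, the vector $\zeta$ itself decays exponentially.

Apply this to $\theta(t)$ and $\theta(t+P)$. The states at the times $nP$ form a Cauchy sequence, so the motion converges to a $P$-periodic one. The same argument shows that at most one periodic motion satisfies (12) for a given $p$. Only finitely many points $p$ lie near the box. ∎

*Proof of Theorem 1(b).* After a reflection we may assume $\dot w+2bw>0$. Then $e^{2bt}w$ is increasing and tends to zero as $t\to-\infty$, so $w>0$. Proposition 2 applies with $q=0$. ∎

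For a single element, confinement to a box need not be assumed.

**Corollary.** *Let $N=1$ and $R>0$, and let $W$ be as in Proposition 2. If $q_0$ and $\epsilon$ are small enough, every motion with $|\theta(0)|,|\dot\theta(0)|\le R$ converges to a $P$-periodic motion.*

*Proof.* Take $\Theta=R+5\pi$ and write $X=\beta\sin\theta$. Initially $H\le\beta+C\epsilon^2$. By (10) and (11), this bound persists while the motion stays in the box.

Suppose that $\theta$ moves a distance $2\pi$ from $\theta(0)$. It then crosses an interval of length $\pi/2$ on which $|\cos\theta|\ge1/\sqrt2$. There $|z|^2\ge c\epsilon|\dot\theta|$, so $H$ falls below $\beta-c\epsilon$. By (10) and (11) it stays below that level.

But $H\ge\beta$ wherever $\sin\theta=-1$, so the motion cannot reach such a point again. Thus $|\theta-\theta(0)|\le4\pi$ for all $t\ge0$, and Proposition 2 applies. ∎

### 3.3. Effect of directionality

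*Proof of Theorem 2.* For $W=d+f\cos\omega t$, the function $\dot W+2bW$ ranges over the interval
$$[\,2b(d-d_c),\ 2b(d+d_c)\,].\tag{13}$$
It takes both signs exactly when $d<d_c$. So (a) follows from Theorem 1(a) with $\lambda=f$.

For (b), take $\epsilon=d^{-1/2}$, $w=W/d$ and $q=0$. Since $f\le d_c\le d/(1+\delta)$, we have $\delta/(1+\delta)\le w\le2$. Together with (13), this gives the hypotheses of Proposition 2 with an $M$ that depends only on $\delta$ and $b$.

For the lower bound in (c), take $\epsilon=d^{-1/2}$, $w=1$ and $q=f\cos\omega t$. The constants in Proposition 2 do not depend on the period. So for large $d$ the tree is regular in the box at every frequency if $f\le q_0\sqrt d$.

For the upper bound, take $f=F\sqrt d$ and $\omega=8b\sqrt d/F$. This is Case C with $\lambda=d$, where we showed that $h_\Theta>0$. Enlarging the box cannot decrease the entropy. ∎

Kashyap and Kolwankar [2017] found numerically that the chaotic range of $d$ widens as $f$ grows. Theorem 2 gives the strong-wind law for this widening. At a fixed frequency the range grows linearly in $f$, with slope $\sqrt{1+\omega^2/4b^2}$. When the frequency is free, the least amplitude needed for chaos grows like $\sqrt d$.

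## 4. Conclusion

In strong wind, the boundary of chaos in the nonlinear chimney model depends only on the damping and the waveform of the load. The number of elements, the branching, the masses, the springs and gravity do not move it. If $e^{2bt}W(t)$ is not monotone, the action has preferred times for turning, and every segment can be assigned its own arbitrary sequence of turns. If the derivative of $e^{2bt}W(t)$ never vanishes, a modified energy forces the motion to become periodic.

The results have definite limits. They are asymptotic, and the wind strength needed for them to apply depends on the tree and has not been computed. The borderline $d=d_c$ is not decided. The chaotic sets are not shown to be attractors, and their motions include full rotations, which the model permits but a real stem does not. Apart from the Corollary, regularity concerns motions that remain in a prescribed, arbitrarily large box. The construction of chaos also uses the assumption that drag is proportional to mass.

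It would be of interest to decide whether strange attractors appear just below $d_c$, and to find the threshold for other drag laws.
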